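# Maximum Torsion of Čech Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-th Betti number of a Čech complex of $N$ points in $\mathbb R^d$ can be of order $N^{p+1}$ whenever $d\ge 2p+1$. We determine how much of this number can depend on the field of coefficients. For $p\ge1$, $d\ge\max\{4,2p+1\}$, and every odd prime, the maximum rank of the torsion at this prime is $N^{p+o(1)}$. The prime $2$ behaves differently: its maximum is $N^{p+1-\Theta(1/d)}$. Abstract simplicial complexes make no such distinction, since they reach the order $N^{p+1}$ for every prime.

## 1 Introduction

For a finite set $A\subseteq\mathbb R^d$ and a radius $r$, let $U(A,r)$ be the union of the closed balls of radius $r$ centered at the points of $A$. The *Čech complex*, $\check{\mathrm C}\mathrm{ech}(A,r)$, is the nerve of these balls, and it is homotopy equivalent to their union [1]. Edelsbrunner and Pach [4] proved that for $N$ points, the maximum of its $p$-th Betti number is $\Theta(N^m)$, where $m=\min\{p+1,\lceil d/2\rceil\}$.

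Betti numbers depend on a field, and the dependence is governed by the torsion in the integer homology. For a prime $\ell$ and a finite complex $K$, let $t_{p,\ell}(K)$ be the dimension of $\{x\in H_p(K;\mathbb Z):\ell x=0\}$ as a vector space over $\mathbb Z/\ell$. By the Universal Coefficient Theorem [6],
$$\beta_p(K;\mathbb Z/\ell)-\beta_p(K;\mathbb Q)=t_{p,\ell}(K)+t_{p-1,\ell}(K).\tag{1}$$
Topological data analysis usually computes over a finite field, most often $\mathbb Z/2$, so it matters how large this difference can get. We write $T_{p,\ell}(N,d)$ for the maximum of $t_{p,\ell}$ over all Čech complexes of $N$ points in $\mathbb R^d$. By Alexander duality, it vanishes unless $1\le p\le d-3$.

For abstract complexes, the corresponding question has been answered. Kalai [7] found complexes on $N$ vertices whose $p$-th homology groups are finite and of order $\exp\Theta(N^{p+1})$. Newman [9] showed that every abelian group of comparable order occurs as a torsion subgroup. In particular, the maximum of $t_{p,\ell}$ is $\Theta(N^{p+1})$ for every prime. The effects of torsion on persistent homology have been studied in [2, 10], with examples of point sets in [10]. For Čech complexes in a fixed dimension, however, we are not aware of any earlier upper bound better than $T_{p,\ell}(N,d)=O(N^m)$, which follows from the Upper Bound Theorem [8].

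Our main result covers all cases in which the Betti number can be of order $N^{p+1}$ and torsion is possible.

**Main Theorem.** *Let $p\ge1$ and $d\ge\max\{4,2p+1\}$.*

1. *For every odd prime $\ell$, we have $\ \Omega(N^p)\le T_{p,\ell}(N,d)\le N^p\,e^{O(\sqrt{\log N})}$.*
2. *For the prime $2$, we have $\ \Omega(N^p)\le T_{p,2}(N,d)\le O\big(N^{p+1-\frac1{d+1}}\big)$. Furthermore, $T_{p,2}(N,d)=\Omega\big(N^{p+1-\frac2{2k+1}}\big)$ for every integer $k\ge1$ with $18k+2p+3\le d$.*

Throughout, the implicit constants depend only on $d$, $p$, and $\ell$. Since $t_{p-1,\ell}\le\binom Np$, the same bounds hold for the maximum of the difference in (1). Hence, the leading term of an extremal Betti number is the same over all fields. In the worst case, and in high enough dimension, the deviation from the rational Betti number is larger by a power of $N$ in characteristic $2$ than in any odd characteristic.

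Unlike in [4], the main work is in the upper bounds, which also hold for balls of different radii. We distinguish two kinds of $p$-simplices:

- a simplex is *tangential* if its balls barely intersect, in the sense that leaving out any one of them makes the intersection much larger;
- every other simplex is *transversal*.

Modulo boundaries, the transversal simplices are generated by $N^{p+o(1)}$ of them. This is proved by a packing argument, whose ancestors are Yao's cones [14] and Goff's linear bound on the first Betti number of Vietoris–Rips complexes [5]. On the other hand, a $(p+1)$-simplex has at most two tangential facets. The tangential simplices can thus be glued only into bands, and the only torsion they contribute comes from bands that are not orientable. Conversely, we get large $2$-torsion by arranging many Möbius bands on few points.

**Outline.** Section 2 proves the upper bounds. Section 3 constructs torsion of every prime order, using a generalization of the odd-dimensional construction in [4]. Section 4 constructs the additional torsion of order two. Section 5 discusses what remains open.

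## 2 Upper Bounds

In this section, $K$ is the nerve of $N$ closed balls with arbitrary radii in $\mathbb R^d$, and $1\le p\le d$. Let $G=C_p(K)/\partial C_{p+1}(K)$ be the group of integer $p$-chains modulo boundaries. It contains $H_p(K)$, and the quotient embeds in the free group $C_{p-1}(K)$. Therefore, $G$ and $H_p(K)$ have the same torsion subgroup.

**Theorem 2.1 (Structure of Chains Modulo Boundaries).** *Let $k\ge1$ be an integer and $Q\ge16^k$. Then $G$ has a subgroup $M$ with $O(Q^dN^{p+1/k})$ generators such that $G/M$ is the direct sum of a free abelian group and at most $N^{p+1}/Q$ copies of $\mathbb Z/2$. The implicit constant is independent of $k$ and $Q$.*

We define the two kinds of simplices in Section 2.1 and study the tangential ones in Section 2.2. We then prove two geometric lemmas in Section 2.3 and count the generators in Section 2.4.

### 2.1 The Depth of a Simplex

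We name each ball by its center, $a$, and write $B_a$ for the ball, $r_a$ for its radius, and $\pi_a(x)=\|x-a\|^2-r_a^2$. For a set of vertices $\sigma$, we put $B_\sigma=\bigcap_{a\in\sigma}B_a$, and we write $\sigma+a$ and $\sigma-a$ for adding and removing a vertex. A small increase of all radii does not change $K$, so we may assume that $B_\sigma$ has non-empty interior for every $\sigma\in K$.

The *depth* of $\sigma\in K$ is the number $\varrho(\sigma)>0$ defined by
$$\varrho(\sigma)^2=-\min_x\,\max_{a\in\sigma}\pi_a(x).$$
A face of $\sigma$ is at least as deep as $\sigma$. Let $z_\sigma$ be the point at which the minimum is attained. By optimality, it is a convex combination, $z_\sigma=\sum\lambda_aa$, of vertices that satisfy $\pi_a(z_\sigma)=-\varrho(\sigma)^2$. Comparing values and gradients at $z_\sigma$ gives
$$\sum\lambda_a\pi_a(x)=\|x-z_\sigma\|^2-\varrho(\sigma)^2\quad\text{for all }x.$$
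This has two consequences. First, the face formed by the vertices with $\lambda_a>0$ has the same depth as $\sigma$. Second,
$$\|x-z_\sigma\|\le\varrho(\sigma)\quad\text{for all }x\in B_\sigma.\tag{2}$$

**Definition 2.2 (Transversal and Tangential).** A vertex $c$ of a $p$-simplex $\sigma\in K$ is *removable* if $\varrho(\sigma-c)\le Q\varrho(\sigma)$. The simplex is *transversal* if it has a removable vertex, and *tangential* otherwise.

We let $M\subseteq G$ be the subgroup generated by the transversal $p$-simplices.

### 2.2 Tangential Simplices

**Lemma 2.3 (Inscribed Ball).** *Let $\sigma$ be tangential. Then its vertices are affinely independent, $z_\sigma$ lies in the relative interior of $\operatorname{conv}\sigma$, and the distance of $z_\sigma$ from the affine hull of each facet is at least $(Q-1)\varrho(\sigma)$.*

*Proof.* By Carathéodory's theorem, we can choose the coefficients so that the vertices with $\lambda_a>0$ are affinely independent. They form a face of depth $\varrho(\sigma)$. Since no vertex is removable, this face is $\sigma$ itself. This proves the first two claims, and it shows that $\pi_a(z_\sigma)=-\varrho(\sigma)^2$ for all $a\in\sigma$.

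Let $y=\sum\mu_aa$ be a convex combination of the vertices of a facet $\tau$. Comparing values and gradients at $z_\sigma$ again, we get
$$\sum\mu_a\pi_a(x)=\|x-y\|^2-\|z_\sigma-y\|^2-\varrho(\sigma)^2 .$$
At $x=z_\tau$, the left-hand side is at most $-\varrho(\tau)^2<-Q^2\varrho(\sigma)^2$, so $\|z_\sigma-y\|^2>(Q^2-1)\varrho(\sigma)^2$. Hence, $\operatorname{conv}\sigma$ contains the $p$-dimensional ball in $\operatorname{aff}\sigma$ with center $z_\sigma$ and radius $(Q-1)\varrho(\sigma)$. The third claim follows. ∎

For an oriented tangential simplex $[a_0,\dots,a_p]$, let $\omega[a_0,\dots,a_p]$ be the unit $p$-vector in the direction of $(a_1-a_0)\wedge\dots\wedge(a_p-a_0)$. Reversing the orientation changes its sign.

**Lemma 2.4 (Hinge).** *Let $\tau$ be an ordered $(p-1)$-simplex such that $\tau+a$ and $\tau+b$ are tangential and $\tau+a+b\in K$. Then $\|\omega[\tau,a]-\omega[\tau,b]\|\le 2/(Q-1)$.*

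*Proof.* Project orthogonally along $\operatorname{aff}\tau$, and take the image of $\tau$ as the origin. Let $u$ and $v$ be the unit vectors pointing to the images of $a$ and $b$. The quantity to be estimated is $\|u-v\|$.

By Lemma 2.3, the images of $z_{\tau+a}$ and $z_{\tau+b}$ are $gu$ and $hv$, with $g\ge(Q-1)\varrho(\tau+a)$ and $h\ge(Q-1)\varrho(\tau+b)$. Applying (2) to a point of $B_{\tau+a+b}$ gives
$$\|gu-hv\|\le\varrho(\tau+a)+\varrho(\tau+b)\le\frac{g+h}{Q-1}.$$
But $gu-hv=\frac{g+h}2(u-v)+\frac{g-h}2(u+v)$ is a sum of two orthogonal vectors, so its length is at least $\frac{g+h}2\|u-v\|$. ∎

**Lemma 2.5 (Bands).** *$G/M$ is the direct sum of a free abelian group and at most $N^{p+1}/Q$ copies of $\mathbb Z/2$.*

*Proof.* In the situation of Lemma 2.4, we call the passage from $[\tau,a]$ to $[\tau,b]$, or from $-[\tau,a]$ to $-[\tau,b]$, a *slide*. By that lemma, it takes at least $Q-1\ge15$ slides to get from an oriented simplex to its opposite.

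It follows that a $(p+1)$-simplex has at most two tangential facets. Indeed, three such facets can be written as $\rho+a+b$, $\rho+a+c$, and $\rho+b+c$, with $\rho$ possibly empty. The three slides
$$[\rho,a,b]\to[\rho,a,c]=-[\rho,c,a]\to-[\rho,c,b]=[\rho,b,c]\to[\rho,b,a]=-[\rho,a,b]$$
would then reverse the orientation.

The group $G/M$ is generated by the tangential simplices, with one relation for each $(p+1)$-simplex. If this simplex has one tangential facet, then the relation sets it to zero. If it has two, then the relation is $[\tau,a]=[\tau,b]$. Consider the graph on the tangential simplices whose edges are the slides. Each connected component contributes a cyclic direct summand, which is $0$, $\mathbb Z$, or $\mathbb Z/2$.

The last case requires a sequence of slides from an oriented simplex to its opposite. A shortest such sequence visits at least $Q$ different oriented simplices, so the component has at least $Q/2$ simplices. There are at most $\frac2Q\binom N{p+1}\le N^{p+1}/Q$ such components. ∎

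### 2.3 Piercing and Coloring

The next two lemmas will be used to partition the removable vertices into few classes. Both proofs use Lagrange multipliers for convex programs. These exist if some feasible point satisfies all non-affine constraints strictly [12, Theorem 28.2].

**Lemma 2.6 (Piercing).** *Let $\tau\in K$ be a $(p-1)$-simplex and $s\ge1$. There is a set of $O(s^d)$ points in $B_\tau$ that meets every ball $B_c$ with $\tau+c\in K$ and $\varrho(\tau+c)\ge\varrho(\tau)/s$.*

*Proof.* For each such $c$, let $u_c$ minimize $\pi_c$ over $B_\tau$. There are multipliers $\kappa_b\ge0$, for $b\in\tau$, such that the gradient of $\pi_c+\sum\kappa_b\pi_b$ vanishes at $u_c$. Furthermore, $\pi_b(u_c)=0$ for every $b$ in the *support*, $\{b:\kappa_b>0\}$. Hence,
$$g_c(x):=\frac{\pi_c(x)+\sum\kappa_b\pi_b(x)}{1+\sum\kappa_b}=\|x-u_c\|^2-R_c$$
for some constant $R_c$. Evaluating at $z_{\tau+c}$ gives $R_c\ge\varrho(\tau+c)^2\ge\varrho(\tau)^2/s^2$.

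By (2), we can cut $B_\tau$ into $O(s^d)$ pieces of diameter at most $\varrho(\tau)/s$. Group the vertices $c$ by their support and by the piece that contains $u_c$. If $c$ and $c'$ are in the same group, then $g_c(u_{c'})\le0$, while $\pi_b(u_{c'})=0$ for all $b$ in the common support. Therefore, $\pi_c(u_{c'})\le0$. It thus suffices to take one point $u_{c'}$ for each group. ∎

**Lemma 2.7 (Coloring).** *Let $\rho$ be a possibly empty set of $p-1$ vertices, and let $x\in B_\rho$. The vertices $c\notin\rho$ with $x\in B_c$ can be colored with $O(1)$ colors such that any two vertices of the same color satisfy*
$$\varrho(\rho+c+c')\ge\tfrac14\min\{\varrho(\rho+c),\varrho(\rho+c')\}.$$

*Proof.* Take $x$ as the origin. For every ball that contains it, set $\delta_a=-\pi_a(0)\ge0$, so that $\pi_a(u)=\|u\|^2-2\langle a,u\rangle-\delta_a$. For $w\in\mathbb R^d$ and $S>0$, define
$$L_a(w,S)=2\langle a,w\rangle+\delta_aS^2-1 .$$
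This function is affine in $w$ and non-decreasing in $S$. Every simplex $\sigma$ with $0\in B_\sigma$ has the following two properties.

(a) *For $S=1/\varrho(\sigma)$, there is a vector $w$ with $\|w\|\le S$ and $L_a(w,S)\ge0$ for all $a\in\sigma$.* To see this, take $w=S^2z_\sigma$. Its norm is at most $S$ by (2), and $L_a(w,S)=S^2(\|z_\sigma\|^2-\pi_a(z_\sigma))-1\ge0$.

(b) *If $\|w\|\le S$ and $L_a(w,S)\ge0$ for all $a\in\sigma$, then $\varrho(\sigma)\ge1/(2S)$.* Indeed,
$$\pi_a\Big(\frac w{2S^2}\Big)\le\frac1{4S^2}-\frac{2\langle a,w\rangle+\delta_aS^2}{2S^2}\le-\frac1{4S^2}.$$

For each vertex $c$ to be colored, put $S_c=2/\varrho(\rho+c)$. By (a) and monotonicity in $S$, there is a vector $v_c$ with $\|v_c\|\le S_c/2$ and $L_a(v_c,S_c)\ge0$ for all $a\in\rho+c$. Let $w_c$ maximize $L_c(w,S_c)$ subject to $\|w\|^2\le S_c^2$ and $L_b(w,S_c)\ge0$ for all $b\in\rho$. Since $v_c$ is feasible, we have $L_c(w_c,S_c)\ge0$.

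The vector $v_c$ satisfies the only non-affine constraint strictly, so there are multipliers $\kappa_b\ge0$ and $\nu_c\ge0$ with $2c+\sum2\kappa_bb=\nu_cw_c$. We have $L_b(w_c,S_c)=0$ whenever $\kappa_b>0$, and $\|w_c\|=S_c$ whenever $\nu_c>0$. Therefore,
$$g_c(w,S):=L_c(w,S)+\sum\kappa_bL_b(w,S)=\nu_c\langle w_c,w\rangle+e_cS^2-f_c$$
for constants $e_c\ge0$ and $f_c$.

Cover $\mathbb R^d$ by $O(1)$ cones of angular diameter at most $\pi/3$. The color of $c$ records the support of the $\kappa_b$, whether or not $\nu_c>0$, and a cone that contains $w_c$.

Let $c$ and $c'$ have the same color, with $S_c\le S_{c'}$. If $\nu_c>0$, then also $\nu_{c'}>0$, and
$$\langle w_c,w_{c'}\rangle\ge\tfrac12S_cS_{c'}\ge\tfrac12S_c^2\ge\langle w_c,v_c\rangle .$$
Whether or not $\nu_c$ is positive, we thus get $g_c(w_{c'},S_{c'})\ge g_c(v_c,S_c)\ge0$. Since $L_b(w_{c'},S_{c'})=0$ for all $b$ in the common support, this says that $L_c(w_{c'},S_{c'})\ge0$. Now (b) applies to $\rho+c+c'$ and shows that its depth is at least $1/(2S_{c'})=\frac14\varrho(\rho+c')$. ∎

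### 2.4 Counting the Generators

**Lemma 2.8 (Few Generators).** *$M$ is generated by $O(Q^dN^{p+1/k})$ simplices.*

*Proof.* Fix a $(p-1)$-simplex $\tau$, and consider the vertices $c\notin\tau$ such that $\tau+c\in K$ and $c$ is removable in $\tau+c$. We partition them into *classes* so that the members $c$ of any one class satisfy:

1. the depths $\varrho(\tau+c)$ differ by a factor of at most $2$;
2. the set $Y$ of vertices of $\tau$ that are removable in $\tau+c$ is the same;
3. the balls $B_c$ contain a common point $x\in B_\tau$;
4. for each $y\in\tau$, they get the same color when Lemma 2.7 is applied to $\tau-y$ and $x$.

By Lemmas 2.6 and 2.7, the vertices with $2^{i-1}\le\varrho(\tau)/\varrho(\tau+c)<2^i$ need $O(2^{id})$ classes. This ratio lies between $1$ and $Q$, so $O(Q^d)$ classes suffice for $\tau$.

*Levels.* As in a skip list [11], we assign to the vertices independent random *levels* in $\{0,\dots,k-1\}$. For $j\le k-1$, the level is at least $j$ with probability $\theta^j$, where $\theta=N^{-1/k}$. A *leader* of a class is a member whose level is not exceeded by that of any other member.

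The expected number of members of a class at level $k-1$ is at most $N\theta^{k-1}=1/\theta$. For $j\le k-2$, the probability that $c$ is a leader at level $j$ is at most $1/\theta$ times the probability that $c$ has level $j+1$ and all other members have level at most $j$. The latter events are disjoint for different pairs $(c,j)$. Hence, the expected number of leaders of a class is at most $2/\theta$.

We can therefore fix the levels so that there are only $O(Q^dN^{p+1/k})$ simplices $\tau+c$ in which $c$ is a leader of a class of $\tau$. We claim that these simplices generate $M$.

*Induction.* Define the potential of a $p$-simplex as
$$\Phi(\sigma)=\varrho(\sigma)\cdot16^{\sum_{a\in\sigma}\operatorname{level}(a)}.$$
Let $\sigma$ be transversal, let $c$ be a removable vertex of highest level, and put $\tau=\sigma-c$. If $c$ is a leader of its class, then $\sigma$ is one of the proposed generators. Otherwise, the class contains a vertex $c'$ of higher level. By condition 3, we have $\tau+c+c'\in K$, so in $G$, the simplex $\sigma$ is a signed sum of the other facets of $\tau+c+c'$. We show that all of them are transversal and have larger potential than $\sigma$. The claim then follows by downward induction on the potential.

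The facet $\sigma'=\tau+c'$ is transversal because $c'$ is removable in it. Its depth is at least $\frac12\varrho(\sigma)$ and its sum of levels is larger, so $\Phi(\sigma')\ge8\Phi(\sigma)$.

Each remaining facet is of the form $\sigma_y=\sigma-y+c'$, with $y\in\tau$. By condition 4,
$$\varrho(\sigma_y)\ge\tfrac14\min\{\varrho(\sigma-y),\varrho(\sigma'-y)\}.\tag{3}$$
Both $\sigma-y$ and $\sigma'-y$ are facets of $\sigma_y$, and $Q\ge4$, so $\sigma_y$ is transversal. To estimate its potential, we distinguish two cases.

- If $y\in Y$, then $\operatorname{level}(y)\le\operatorname{level}(c)<\operatorname{level}(c')$ by the choice of $c$, so the sum of levels increases. By (3) and condition 1, $\varrho(\sigma_y)\ge\frac18\varrho(\sigma)$.
- If $y\notin Y$, then $y$ is removable in neither $\sigma$ nor $\sigma'$, so (3) and condition 1 give $\varrho(\sigma_y)\ge\frac Q8\varrho(\sigma)$. The sum of levels drops by at most $k-1$, and $Q\ge16^k$.

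In both cases, $\Phi(\sigma_y)\ge2\Phi(\sigma)$. ∎

Lemmas 2.5 and 2.8 together prove Theorem 2.1. To derive the upper bounds in the Main Theorem, recall that a subgroup of a finitely generated abelian group needs no more generators than the group itself.

If $\ell$ is odd, then every element of order $\ell$ maps to zero in $G/M$ and thus lies in $M$. Choosing $k=\lceil\sqrt{\log N}\rceil$ and $Q=16^k$, we get
$$t_{p,\ell}(K)=O(16^{kd}N^{p+1/k})\le N^pe^{O(\sqrt{\log N})}.$$
For the prime $2$, we have $t_{p,2}(K)\le O(Q^dN^{p+1/k})+N^{p+1}/Q$. For large $N$, we choose $Q=N^{1/(d+1)}$ and $k=\lfloor\log_{16}Q\rfloor$. Then $N^{1/k}=O(1)$, and both terms are $O(N^{p+1-1/(d+1)})$.

## 3 Torsion of Every Prime Order

In this section, we prove a lower bound for all degrees in which torsion can occur. For $d\ge2p+1$, it is the bound $\Omega(N^p)$ in the Main Theorem.

**Theorem 3.1 (Lower Bound for Every Prime).** *Let $\ell$ be a prime, $1\le p\le d-3$, and $m=\min\{p+1,\lceil d/2\rceil\}$. Then $T_{p,\ell}(N,d)=\Omega(N^{m-1})$.*

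Section 3.1 shows that the homology of a Cartesian product of point sets can be realized with only as many points as the factors have together. Section 3.2 exhibits a product with torsion, and Section 3.3 combines the two.

### 3.1 Construction

Following Edelsbrunner and Pach [4], we place small clusters near the vertices of a regular simplex, and let them extend in mutually orthogonal directions. Their clusters lie on circular arcs, while ours are slightly bent copies of arbitrary sets.

**Lemma 3.2 (Sums from Products).** *Let $A_i\subseteq\mathbb R^{d_i}$ be finite and non-empty for $1\le i\le q$, let $X=A_1\times\dots\times A_q$, and let $r>0$. Then there is a Čech complex $K$ of $\sum|A_i|$ points in dimension $q-1+\sum d_i$ such that $H_{j+q-1}(K)\cong H_j(U(X,r))$ for all $j\ge1$.*

*Proof.* We may assume $q\ge2$. Write $R(\sigma)$ for the radius of the smallest ball that encloses a finite set $\sigma$. We use the standard formula
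$$R(\sigma)^2=\max_\lambda\Big(\sum\lambda_a\|a\|^2-\big\|\sum\lambda_aa\big\|^2\Big),\tag{4}$$
in which $\lambda$ ranges over the convex weights on $\sigma$.

*The points.* Let $u_1,\dots,u_q\in\mathbb R^{q-1}$ be unit vectors that form a regular simplex centered at the origin. For small $\varepsilon>0$, replace each $\xi\in A_i$ by the point
$$a(\xi)=\sqrt{1-\varepsilon(1-\tfrac1q)\|\xi\|^2}\;u_i+\sqrt\varepsilon\,\xi\ \in\ \mathbb R^{q-1}\oplus\mathbb R^{d_1}\oplus\dots\oplus\mathbb R^{d_q}.$$
Its squared norm is $1+\varepsilon\|\xi\|^2/q$. Let $\sigma$ be a non-empty set of these points, let $\sigma_i\subseteq A_i$ be the corresponding subsets, and write $w_i$ for the total weight on $\sigma_i$. By (4),
$$\frac{R(\sigma)^2-1}\varepsilon=\max_\lambda\Big(\frac1q\sum_\xi\lambda_\xi\|\xi\|^2-\sum_i\big\|\sum_{\xi\in\sigma_i}\lambda_\xi\xi\big\|^2-\frac1\varepsilon\big\|\sum_iw_iu_i+O(\varepsilon)\big\|^2\Big).$$
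Let $\varepsilon$ go to $0$. The sum $\sum w_iu_i$ vanishes exactly when all $w_i$ are equal to $1/q$. If some $\sigma_i$ is empty, then the right-hand side goes to $-\infty$. Otherwise, it converges to the maximum of the first two terms subject to $w_i=1/q$ for all $i$. By (4), this maximum is $q^{-2}\sum R(\sigma_i)^2$.

Choose $r'>r$ such that no sum $\sum R(\sigma_i)^2$ lies in $(r^2,r'^2]$. Let $K$ be the Čech complex for the squared radius $1+\varepsilon r'^2/q^2$, with $\varepsilon$ sufficiently small. It consists of the subcomplex $K_0$ of all sets for which some $\sigma_i$ is empty, together with all other sets that satisfy $\sum R(\sigma_i)^2\le r^2$.

*The homology.* The complex $K_0$ is the union of $q$ full simplices whose nerve is the boundary of a $(q-1)$-simplex. It is thus homotopy equivalent to the $(q-2)$-sphere, which implies $H_{j+q-1}(K)\cong H_{j+q-1}(K,K_0)$ for $j\ge1$.

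Let $\Delta_i$ be the full simplex with vertex set $A_i$. Let $Y\subseteq\Delta_1\times\dots\times\Delta_q$ be the union of the cells $\sigma_1\times\dots\times\sigma_q$ with $\sum R(\sigma_i)^2\le r^2$. After orienting the cells suitably, the chain complex of $(K,K_0)$ is the cellular chain complex of $Y$, shifted up by $q-1$. Hence, $H_{j+q-1}(K,K_0)\cong H_j(Y)$.

To compare $Y$ with $U(X,r)$, consider the compact semi-algebraic set
$$Z=\Big\{(x,y)\in\prod\mathbb R^{d_i}\times\prod\Delta_i\ :\ \sum_i\max_{\xi\in\operatorname{supp}y_i}\|x_i-\xi\|^2\le r^2\Big\}.$$
It projects onto $Y$ with convex fibers. It also projects onto $U(X,r)$, and the fiber over $x$ is star-shaped with respect to the vertex that selects, for each $i$, a point of $A_i$ nearest to $x_i$. By the Vietoris–Begle theorem [13], both projections induce isomorphisms in homology. ∎

### 3.2 A Product with Torsion

We start with a curve that winds $\ell$ times along a circle. Curves of this kind are known to make persistent homology depend on the field; see [10].

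**Lemma 3.3 (One Torsion Class).** *Let $\ell$ be a prime and $1\le j\le e$. There are finite sets $C\subseteq\mathbb R^3$ and $X_1,\dots,X_e\subseteq\mathbb R$ and a radius $r$ such that $H_j(U(C\times X_1\times\dots\times X_e,r))$ has an element of order $\ell$.*

*Proof.* Let $\Gamma$ be the horizontal unit circle centered at the origin of $\mathbb R^3$, and let $\Gamma'$ be the simple closed curve
$$t\mapsto\big((1+\tfrac1{10}\cos t)\cos\ell t,\ (1+\tfrac1{10}\cos t)\sin\ell t,\ \tfrac1{10}\sin t\big).$$
Choose $0<r_0\le\frac1{10}$ so that the closed $r_0$-neighborhood of $\Gamma'$ deformation retracts to $\Gamma'$. Choose a finite set $C\subseteq\Gamma'$ such that $U_0=U(C,r_0)$ contains $\Gamma'$.

The set $U_1=U(C,\frac12)$ avoids the vertical axis and contains the solid torus of points at distance at most $\frac1{10}$ from $\Gamma$. Hence, $[\Gamma']=\ell[\Gamma]$ in $H_1(U_1)$. The winding number around the vertical axis is $1$ for $\Gamma$, and it is a multiple of $\ell$ for every cycle in $U_0$.

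Let $X_1=\{-s,s\}$ with $s^2=\frac14-r_0^2$. The hyperplane $x_4=0$ cuts $U(C\times X_1,\frac12)$ into two halves that meet in $U_0$, and each half deformation retracts to a copy of $U_1$. By the Mayer–Vietoris sequence, the first homology group of the union contains the cokernel of
$$H_1(U_0)\to H_1(U_1)\oplus H_1(U_1),\qquad\alpha\mapsto(\alpha,-\alpha).$$
The class $([\Gamma],-[\Gamma])$ is not in the image, because of its winding number, but $\ell$ times this class is. This settles the case $j=e=1$.

Next, let $X$ be any finite set, and let $S$ exceed its diameter. Then $U(X\times\{-S,S\},\sqrt{r^2+S^2})$ consists of two star-shaped halves that meet in $U(X,r)$. Adding such a factor therefore shifts the reduced homology up by one. Adding the factor $\{0\}$ does not change the homotopy type. We get the general case by adding $j-1$ factors of the first kind and $e-j$ of the second. ∎

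### 3.3 Counting the Cycles

To prove Theorem 3.1, put $q=m-1$, $e=d-q-2$, and $j=p-q+1$. Since $1\le q\le p\le d-3$, we have $1\le j\le e$. Since $d\ge2q+1$, we have $e\ge q-1$. We can thus regroup the product in Lemma 3.3 into $q$ factors of total dimension $e+3$.

Replace each factor by $n$ translates that are far apart from each other. The union of balls around the new product consists of $n^q$ disjoint copies of the old union. Lemma 3.2 now gives a Čech complex of $O(n)$ points in dimension $e+3+q-1=d$ that satisfies $t_{p,\ell}\ge n^q$. We add isolated points to get exactly $N$ points, and the theorem follows.

## 4 Torsion of Order Two

In this section, we show that the non-orientable bands in Lemma 2.5 do occur in large numbers. This completes the proof of the Main Theorem.

**Theorem 4.1 (Lower Bound for the Prime Two).** *Let $p,k\ge1$ and $d\ge18k+2p+3$. Then $T_{p,2}(N,d)=\Omega\big(N^{p+1-\frac2{2k+1}}\big)$.*

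The essential case is $p=1$. We describe the points in Section 4.1, construct cocycles in Section 4.2, and construct the Möbius bands they detect in Section 4.3.

### 4.1 Construction

Let $n$ be a large integer. Our parameter space consists of the pairs $a=(\varphi,x)$ with $\varphi\in\mathbb R/2\pi\mathbb Z$ and $x\in\mathbb C^k$, $\|x\|\le\frac12$. Its dimension is $2k+1$.

Let $g(x)=(x,\sqrt{1-\|x\|^2})$, which is a unit vector in $\mathbb R^{2k+1}$. The *phases* of $a$, denoted $\theta_1(a),\dots,\theta_{4k}(a)\in\mathbb R$, are the real and imaginary parts of the coordinates of $2\pi nx$ and of $2\pi ne^{-i\varphi}x$. Identifying $\mathbb C$ with $\mathbb R^2$, we define
$$F(a)=\Big(e^{2i\varphi},\ \ \tfrac12\,g(x)\otimes(1,e^{i\varphi}),\ \ \tfrac1n\big(\cos\theta_j(a),\ e^{i\varphi}\sin\theta_j(a)\big)_{1\le j\le4k}\Big).$$
This is an injective map to a space of dimension $2+3(2k+1)+12k=18k+5$. Its Lipschitz constant is bounded independently of $n$.

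Let $\delta>0$ be a sufficiently small constant that depends only on $k$. Choose a *net* of $O(n^{2k+1})$ parameters such that every parameter is within distance $\delta/n$ of the net. We identify the parameters in the net with their images under $F$. Let $K$ be their Čech complex for the radius $r$ defined by
$$4r^2=1+\eta^2/n^2,\qquad\eta=\tfrac1{100}.$$

Call a pair of parameters *long* if their angles differ by at least $\pi/2$. For such a pair, put $\Theta_j(a,b)=\theta_j(a)+\theta_j(b)$.

**Lemma 4.2 (Bounds for Long Pairs).** *Let $a=(\varphi,x)$ and $b=(\varphi+\pi+\psi,y)$, with $|\psi|\le\pi/2$, and put $V=\frac2{n^2}\sum_j(1-\cos\Theta_j(a,b))$. Then*
$$1+V+3\sin^2\psi\ \le\ \|F(a)-F(b)\|^2\ \le\ 1+V+5\sin^2\psi .$$

*Proof.* The three blocks of $F$ contribute
$$4\sin^2\psi,\qquad1-\tfrac12\langle g(x),g(y)\rangle(1-\cos\psi),\qquad V-\tfrac2{n^2}\sum_j\sin\theta_j(a)\sin\theta_j(b)\,(1-\cos\psi)$$
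to the squared distance. For large $n$, the total coefficient of $1-\cos\psi$ has absolute value at most $\frac12+8k/n^2\le1$. The claim follows because $0\le1-\cos\psi\le\sin^2\psi$. ∎

### 4.2 Labeling the Long Edges

Let $ab$ be a long edge of $K$. Lemma 4.2 gives $V\le\eta^2/n^2$. There is thus a unique $\nu\in\mathbb Z^{4k}$ with $|\Theta_j(a,b)-2\pi\nu_j|\le1$ for all $j$. We call $\nu$ the *label* of the edge.

**Lemma 4.3 (Cocycles).** *Every triangle of $K$ has either no long edge, or exactly two long edges, and these two have the same label.*

*Proof.* The squared length of an edge of $K$ is less than $2$. Considering the first block of $F$, we see that the difference between the angles of its endpoints is within $\pi/4$ of $0$ or of $\pi$. The three differences around a triangle add up to $0$ modulo $2\pi$, so the number of long edges is even.

Let $ab$ and $cb$ be the long edges of a triangle, and let $z$ be the center of a ball of radius $r$ that encloses it. By the parallelogram law and Lemma 4.2,
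$$\|F(a)+F(b)-2z\|^2\le4r^2-\|F(a)-F(b)\|^2\le\eta^2/n^2 .$$
The same holds with $c$ in place of $a$, so $\|F(a)-F(c)\|\le2\eta/n$.

Write $a=(\varphi,x)$ and $c=(\varphi',x')$. The second block of $F$ gives $\|x-x'\|\le4\eta/n$. Since $ac$ is not long, the first block gives $|\varphi-\varphi'|\le2\eta/n$. It follows that $|\theta_j(a)-\theta_j(c)|\le10\pi\eta<1$ for all $j$, so $ab$ and $cb$ have the same label. ∎

Hence, for every $\nu$, the indicator function $\chi_\nu$ of the long edges with label $\nu$ is a cocycle modulo $2$.

### 4.3 Counting the Cycles

Write a label as $\nu=(s,s')$, with $s,s'\in(\mathbb Z+i\mathbb Z)^k$, and assume $\|s\|,\|s'\|\le n/2$. There are $\Omega(n^{4k})$ such labels. Each defines a loop in the parameter space,
$$a_\nu(\varphi)=\Big(\varphi,\ \frac{s+e^{i\varphi}s'}{2n}\Big).$$
For every $\varphi$, the pair $a_\nu(\varphi),\,a_\nu(\varphi+\pi)$ is long, with $\psi=0$ and $\Theta_j=2\pi\nu_j$ for all $j$.

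Put $L=\lceil n/\delta\rceil$. For $t\in\mathbb Z/2L$, let $a_t$ be a point of the net nearest to $a_\nu(\pi t/L)$. Consider the triangles
$$a_ta_{t+1}a_{t+L}\qquad\text{and}\qquad a_{t+1}a_{t+L}a_{t+L+1},$$
with the convention that a simplex with a repeated vertex is zero as a chain. Their long edges satisfy $\psi=O(\delta/n)$ and $\Theta_j=2\pi\nu_j+O(\delta)$, with constants independent of $\delta$. By Lemma 4.2, the squared lengths of these edges lie between $1$ and $1+\zeta$, for some $\zeta=O(\delta^2/n^2)$. Since $F$ is Lipschitz, we may also assume that the squared length of the third edge is at most $\zeta$.

By the formula for the length of a median, the squared distance of each vertex from the midpoint of a long edge is at most $\frac14+\zeta$. For sufficiently small $\delta$, this is at most $r^2$. Hence, the triangles belong to $K$, and their long edges have label $\nu$.

Let $P$ be the path $a_0a_1\dots a_L$, let $P'$ be the path $a_La_{L+1}\dots a_{2L}$, and let $e_t=[a_t,a_{t+L}]$. The two triangles show that
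$$e_t+[a_{t+L},a_{t+L+1}]-e_{t+1}-[a_t,a_{t+1}]$$
is a boundary. We sum over $0\le t<L$ and use $e_L=-e_0$, which expresses the twist of the band. It follows that $2e_0+P'-P$ is a boundary. The cycle $\gamma_\nu=P-e_0$ therefore satisfies
$$2[\gamma_\nu]=[P+P'].$$

The right-hand side does not depend on $\nu$. Indeed, any two loops $a_\nu$ are homotopic in the parameter space. If we triangulate the homotopy finely and round its vertices to the net, we get triangles of diameter $O(\delta/n)$, and these belong to $K$. Hence, $2[\gamma_\nu-\gamma_0]=0$ for every $\nu$.

The only long edge of $\gamma_\nu$ is $e_0$, so $\chi_\mu(\gamma_\nu)$ is $1$ if $\mu=\nu$ and $0$ otherwise. The classes $[\gamma_\nu-\gamma_0]$ with $\nu\ne0$ are thus linearly independent over $\mathbb Z/2$. Choosing $n$ of order $N^{1/(2k+1)}$, we get at most $N$ points and
$$t_{1,2}(K)=\Omega(n^{4k})=\Omega\big(N^{2-\frac2{2k+1}}\big).$$
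This proves Theorem 4.1 for $p=1$.

For general $p$, apply Lemma 3.2 with $q=p$. Let $A_1$ be the set just constructed, and let each of $A_2,\dots,A_p$ consist of $N$ points on a line, with gaps larger than $2r$. The union of balls around the product consists of $N^{p-1}$ disjoint pieces, each homotopy equivalent to $K$. We get a Čech complex of $O(N)$ points in dimension $(18k+5)+2(p-1)=18k+2p+3$ with $t_{p,2}=N^{p-1}\,t_{1,2}(K)$, as required.

## 5 Discussion

Theorem 2.1 says somewhat more than the Main Theorem. Twice any torsion element lies in $M$, so the torsion of $H_p$ is the direct sum of copies of $\mathbb Z/2$ and one group with $N^{p+o(1)}$ generators. Summands $\mathbb Z/4$ thus obey the same bound as summands of odd order. The theorem also implies that, over any field, $\beta_p$ exceeds the number of tangential $p$-simplices by at most $O(Q^dN^{p+1/k})$. The near-tangencies in the constructions of [4] are therefore unavoidable when $d\ge2p+1$, even for balls of different radii. This complements the result of Edelsbrunner, Kahle, and Kanazawa [3] that only linearly many holes persist over a fixed interval of radii.

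We leave three questions open. First, we do not know whether the factor $e^{O(\sqrt{\log N})}$ can be removed for odd primes. Second, for the prime $2$, fixed $p$, and large $d$, we have located the gap between the true exponent and $p+1$ only between roughly $1/d$ and $18/d$. Third, our bounds do not match when $d\le2p$. In this range, Theorem 3.1 and the Upper Bound Theorem place $T_{p,\ell}(N,d)$ between $\Omega(N^{\lceil d/2\rceil-1})$ and $O(N^{\lceil d/2\rceil})$, for $p\le d-3$.
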